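\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\sD{\mathscr{D}}
\newcommand\sK{\mathscr{K}}
\newcommand\sO{\mathscr{O}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\Imag{\operatorname{Im}}
\newcommand\Real{\operatorname{Re}}
\newcommand\stp[2]{\smallskip\noindent\textbf{Step #1} (#2).}
\newcommand\cas[2]{\smallskip\noindent\emph{Case #1} (#2).}

\begin{document}

\title[Schauder estimates with arbitrary drift]{Necessary and sufficient conditions for Schauder a priori estimates for boundary-degenerate elliptic operators with arbitrary drift}
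\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all drifts $b$ for which the operator $-x_d\tr(aD^2)-b\cdot D+c$ obeys an interior Schauder estimate, up to the boundary $x_d=0$, in the H\"older spaces of Daskalopoulos and Hamilton. Feehan and Pop proved the estimate when $b^d\geq b_0>0$. We replace this hypothesis by an algebraic condition which is necessary and sufficient, find the optimal size of the constant, and allow domains of infinite height. For smooth coefficients we also determine what remains true when the condition fails, for example when $b^d$ vanishes or changes sign. The best gain of derivatives at the boundary is either $1/q$, where $q$ is an order of contact, or there is no positive gain, and we characterize each case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\HH:=\RR^{d-1}\times(0,\infty)$, where $d\geq2$, and let $\sO\subseteq\HH$ be open. We write $\partial_0\sO$ for the set of $x^0\in\partial\HH$ such that $\sO$ contains a half-ball centered at $x^0$, and put $\underline\sO:=\sO\cup\partial_0\sO$. This article concerns the operator
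\begin{equation}\label{eq:A}
Au:=-x_d\tr(aD^2u)-b\cdot Du+cu,
\end{equation}
with real coefficients and a symmetric, positive definite matrix $a$. The Heston operator and the linearized porous medium operator have this form.

Feehan and Pop \cite[Theorem 1.1]{FP} proved that $A$ obeys a Schauder estimate up to $\partial_0\sO$, with no boundary condition there, provided that $\sO$ has finite height and
\begin{equation}\label{eq:FP}
b^d\geq b_0>0\quad\hbox{on }\partial_0\sO.
\end{equation}
Their proof depends on \eqref{eq:FP} through the maximum principle. We ask what is true for an arbitrary drift, which may be tangent to the boundary or point out of the domain. The answer is governed by the function and the vector fields
\begin{equation}\label{eq:Xm}
\beta:=b^d/a^{dd},\qquad X_m:=b+2m\,ae_d,\quad m=0,1,2,\ldots
\end{equation}

\subsection{Summary of main results}
Fix $\alpha\in(0,1)$ and an integer $k\geq0$, and let
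$$
\sigma:=k+\alpha/2.
$$
The cycloidal distance $s$ and the spaces $C^{k,\alpha}_s$ and $C^{k,2+\alpha}_s$ are recalled in Section \ref{sec:prelim}. Functions in these spaces have $\sigma$ and $\sigma+1$ derivatives at the boundary, respectively. On $\partial_0\sO$ we define
\begin{equation}\label{eq:delta}
\rho_m:=\begin{cases}|X_m|,&d=2,\\ |X_m^d|,&d\geq3,\end{cases}
\qquad
\delta:=\min\{1,\ \beta+\sigma,\ \rho_0,\ \rho_1,\ \rho_2,\ldots\}.
\end{equation}
Since $X_m^d=a^{dd}(\beta+2m)$, the inequality $\delta>0$ says that $\beta>-\sigma$ and
$$
\beta\notin\{0,-2,-4,\ldots\}\ \hbox{ if }d\geq3,\qquad b\notin\{0,-2ae_2,-4ae_2,\ldots\}\ \hbox{ if }d=2.
$$
In the first two theorems the coefficients have the same regularity as in \cite{FP}:
\begin{equation}\label{eq:coeff}
\begin{gathered}
\|a\|_{C^{k,\alpha}_s(\bar\sO)}+\|b\|_{C^{k,\alpha}_s(\bar\sO)}+\|c\|_{C^{k,\alpha}_s(\bar\sO)}\leq\Lambda,\\
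\langle a\xi,\xi\rangle\geq\lambda_0|\xi|^2\quad\hbox{on }\sO,\quad\forall\,\xi\in\RR^d.
\end{gathered}
\end{equation}

\begin{thm}[A priori interior Schauder estimate without a sign condition]\label{thm:main}
Let $d_0,\lambda_0,\Lambda>0$ and $\delta_0\in(0,1]$. There are constants $C_1=C_1(\alpha,d,d_0,k,\lambda_0,\Lambda)$ and $C_2=C_2(\alpha,d,d_0,k,\lambda_0,\Lambda,\delta_0)$ with the following property. Let $\sO'\subseteq\sO\subseteq\HH$ be open sets, of any height, such that $s(x,z)\geq d_0$ for all $x\in\sO'$ and $z\in\HH\setminus\sO$. Assume \eqref{eq:coeff}, and that $\delta\geq\delta_0$ on $\partial_0\sO$. Then every $u\in C^{k,2+\alpha}_s(\underline\sO)$ obeys
\begin{equation}\label{eq:main}
\|u\|_{C^{k,2+\alpha}_s(\bar\sO')}\leq\frac{C_1}{\delta_0}\|Au\|_{C^{k,\alpha}_s(\bar\sO)}+C_2\|u\|_{C(\bar\sO)}.
\end{equation}
\end{thm}

\begin{thm}[Necessity of the condition and optimality of the constant]\label{thm:nec}
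Assume \eqref{eq:coeff} and let $x^0\in\partial_0\sO$. Suppose that, for some positive constants $K$ and $K'$,
$$
\|u\|_{C^{k,2+\alpha}_s(\bar\HH)}\leq K\|Au\|_{C^{k,\alpha}_s(\bar\HH)}+K'\|u\|_{C(\bar\HH)}
$$
for all $u\in C^{k,2+\alpha}_s(\bar\HH)$ supported in some fixed neighborhood of $x^0$ in $\underline\sO$. Then $\delta(x^0)>0$ and $K\geq c_0/\delta(x^0)$, where $c_0=c_0(\alpha,d,k,\Lambda)>0$.
\end{thm}

\begin{rmk}[Comparison with the estimate of Feehan and Pop]
Under \eqref{eq:FP} we have $\delta\geq\min\{1,\sigma,b_0\}$. If $\sO$ has finite height, then Euclidean separation of $\sO'$ from $\HH\setminus\sO$ implies cycloidal separation. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.1]{FP}. By Theorem \ref{thm:nec}, the best constant in front of $Au$ in that result has exact order $1/b_0$ as $b_0\to0$.
\end{rmk}

When $d\geq3$, Theorem \ref{thm:nec} shows that \eqref{eq:main} fails near any zero of $b^d$ on $\partial_0\sO$, even if $b^d\geq0$. One may still hope that $u$ is smoother than $Au$ by a fraction of a derivative. We settle this question for all operators with smooth coefficients.

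\begin{defn}[Type of a boundary point and trapping points]\label{defn:type}
Let the coefficients of $A$ belong to $C^\infty(\underline\sO)$. On $\partial_0\sO$ write $X_m=Z_m+g_me_d$, where $Z_m$ is tangent to $\partial\HH$, and let $Z_m$ act on functions by differentiation. For $x\in\partial_0\sO$ and $d\geq3$, put
$$
q_m(x):=1+\inf\{j\geq0:(Z_m^jg_m)(x)\neq0\}\in\{1,2,\ldots,\infty\}.
$$
For $d=2$, put $q_m(x):=1$ if $X_m(x)\neq0$ and $q_m(x):=\infty$ otherwise. At most one of the numbers $q_m(x)$ exceeds $1$. The \emph{type} of $x$ is $q(x):=\max_mq_m(x)$. We call $x$ a \emph{trapping point} if, for some $m$, the number $l=q_m(x)$ is finite and even, and $(Z_m^{l-1}g_m)(x)<0$.
\end{defn}

Thus trapping occurs only when $d\geq3$, at points where some $g_m$ passes from positive to negative values along the flow of $Z_m$.

\begin{thm}[Exact gain of derivatives for an arbitrary smooth drift]\label{thm:gain}
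Let the coefficients of $A$ belong to $C^\infty(\underline\sO)$, with $a$ positive definite on $\underline\sO$, and let $\eps\in(0,1]$. The following are equivalent.
\begin{enumerate}
\item For every open $\sO'\Subset\underline\sO$ there is a constant $C$ such that, for all $u\in C^{k,2+\alpha}_s(\underline\sO)$,
\begin{equation}\label{eq:gain}
\|u\|_{C^{k,\alpha}_s(\bar\sO')}+\|x_d^{2-\eps}D^{k+2}u\|_{C^\alpha_s(\bar\sO')}
\leq C\left(\|Au\|_{C^{k,\alpha}_s(\bar\sO)}+\|u\|_{C(\bar\sO)}\right).
\end{equation}
\item On $\partial_0\sO$ we have $\beta>-\sigma$ and $q\leq1/\eps$, and there are no trapping points.
\end{enumerate}
\end{thm}

The left-hand side of \eqref{eq:gain} measures $\sigma+\eps$ derivatives of $u$ at the boundary. For $\eps=1$ it is locally equivalent to the $C^{k,2+\alpha}_s$ norm; see Lemma \ref{lem:norms}.

\begin{exmp}
Let $A=-x_3\Delta-\partial_1-g(x_1)\partial_3$ near the origin of $\RR^3$. If $g=\pm x_1^j$ with $j\geq1$, the best gain is $\eps=1/(j+1)$, except that $g=-x_1^j$ with $j$ odd allows no positive gain. If $g=-2+x_1^2$, there is no positive gain for $k\leq1$, and the best gain is $1/3$ for $k\geq2$.
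\end{exmp}

The same method gives a regularity theorem.

\begin{thm}[Interior $C^\infty$-regularity]\label{thm:smooth}
Let the coefficients of $A$ be as in Theorem \ref{thm:gain}, and let $\theta>0$ be a non-integer. Suppose that on $\partial_0\sO$ we have $\beta>1-\theta$ and $q<\infty$, and that there are no trapping points. Let $u\in C^2(\sO)$ belong to the Euclidean H\"older class $C^\theta$ on a half-ball around each point of $\partial_0\sO$. If $Au\in C^\infty(\underline\sO)$, then $u\in C^\infty(\underline\sO)$.
\end{thm}

The threshold is sharp, since $x_d\Delta+(1-\theta)\partial_d$ annihilates $x_d^\theta$.

\subsection{Connections with previous research}
The spaces $C^{k,2+\alpha}_s$ were introduced by Daskalopoulos and Hamilton \cite{DH}, who proved the parabolic estimate for a model operator with inward drift. Much earlier, Goulaouic and Shimakura \cite{GS} had studied operators with first-order boundary degeneracy in Euclidean H\"older spaces. There is also a general theory of such operators with smooth coefficients, due to Bolley and Camus \cite{BC} in Sobolev spaces and to Bolley, Camus, and M\'etivier \cite{BCM} in H\"older spaces. It yields estimates without loss from a condition on the indicial roots and a Lopatinskii condition on a model ordinary differential operator. The inequality $\delta>0$ is an explicit condition of this kind, and we do not claim that principle as new. What Theorems \ref{thm:main} and \ref{thm:nec} add is the characterization for $C^{k,\alpha}_s$ coefficients, with the optimal constant. More recent work on related operators with conormal, oblique, or Dirichlet conditions includes \cite{DJV,HX,Negro}.

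For $\eps<1$, Theorem \ref{thm:gain} concerns the points where the Lopatinskii condition fails. We know of no earlier determination of the gain for \eqref{eq:A} at such points. The closest results concern the tangential oblique derivative problem for strictly elliptic operators, studied by Egorov and Kondrat'ev \cite{EK}, Winzell \cite{Winzell}, and Guan and Sawyer \cite{GuanSawyer}, and Egorov's characterization of subelliptic operators \cite[Chapter 27]{Hormander}. From that literature we take the form of the conditions in Definition \ref{defn:type}, the device of integrating along the vector field, and the use of approximate solutions with complex phase.

The threshold $\beta>1-\theta$, for $d=2$ and $\theta<1$, is the one proposed by Weber \cite[Conjecture 1]{Weber}. His conjecture allows rough coefficients and a more singular zeroth-order term, which we do not treat.

\subsection{Extensions and future work}
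Theorem \ref{thm:gain} assumes smooth coefficients, and we have not looked for the least smoothness which it requires. We also do not consider estimates with $\eps\leq0$, or existence of solutions.

\subsection{Outline and mathematical highlights of the article}
Put $P:=\tr(aD^2)$ and $L_m:=x_dP+X_m$, so that $A=-L_0+c$. The proofs rest on the identity
\begin{equation}\label{eq:ladder}
PL_m=L_{m+1}P+[P,X_m],
\end{equation}
which follows from $P(x_dv)=x_dPv+2(ae_d)\cdot Dv$. It is a relative of the classical recursions for Euler--Poisson--Darboux equations \cite{Weinstein}. Each application of $P$ raises $\beta$ by $2$, so for large $M$ we can estimate $P^Mu$ by a barrier. We then recover $P^{M-1}u,\ldots,Pu,u$ by integrating along $X_{M-1},\ldots,X_1,X_0$. At most one of these fields is tangent to the boundary at a given point, and it accounts for the whole loss.

Section \ref{sec:prelim} introduces the norms. Section \ref{sec:derivative} carries out the argument just described. In Section \ref{sec:schauder} we prove the positive results, and in Section \ref{sec:necessity} their converses. Appendix \ref{sec:appendix} contains the proofs of the properties of the norms.

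\subsection{Notation and conventions}
We write $x=(x',y)$ with $y:=x_d$, and $L:=L_0$. We let $B_r^+(x^0):=B_r(x^0)\cap\HH$, omit the center when it is the origin, and put $W_x:=B_{y/2}(x)$. The array of all derivatives of order $j$ is $D^j$. The form $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\CC^d$.

Apart from the weak maximum principle and interior regularity, we use two classical facts \cite[Chapters 3 and 6]{GT}. Let $\tilde A$ be uniformly elliptic with $C^{j,\alpha}$ coefficients on a ball $B$. First, for a smaller concentric ball $B'$,
$$
\|v\|_{C^{j+2,\alpha}(B')}\leq C\big(\|\tilde Av\|_{C^{j,\alpha}(B)}+\sup_B|v|\big).
$$
Second, if $\tilde A$ has no zeroth-order term, then $\tilde Av=f$ has a solution with $v=0$ on $\partial B$ and $\|v\|_{C^{j+2,\alpha}(B)}\leq C\|f\|_{C^{j,\alpha}(B)}$.

\section{Preliminaries}\label{sec:prelim}
Let $\gamma:=\alpha/2$, so that $\sigma=k+\gamma$. The cycloidal distance is $s(x,z):=|x-z|/\sqrt{x_d+z_d+|x-z|}$, and so
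\begin{equation}\label{eq:s}
s^\alpha(x,z)=|x-z|^\alpha(x_d+z_d+|x-z|)^{\gamma-\alpha}.
\end{equation}
Following \cite{DH,FP}, we set
\begin{align*}
\|v\|_{C^\alpha_s(\bar U)}&:=\sup_U|v|+\sup_{x\neq z\in U}\frac{|v(x)-v(z)|}{s^\alpha(x,z)},\\
\|v\|_{C^{k,\alpha}_s(\bar U)}&:=\sum_{j\leq k}\|D^jv\|_{C^\alpha_s(\bar U)},\\
\|v\|_{C^{k,2+\alpha}_s(\bar U)}&:=\|v\|_{C^{k+1,\alpha}_s(\bar U)}+\|yD^{k+2}v\|_{C^\alpha_s(\bar U)}.
\end{align*}
The spaces on $\underline U$ consist of the functions whose norms are finite on every open $V\Subset\underline U$. When $U=\HH$ we abbreviate the last two norms to $\|v\|_{k,\alpha}$ and $\|v\|_{k,2+\alpha}$, and we write $[v]$ for the $C^\alpha_s$ seminorm.

For $\mu\in\RR$, a non-negative integer $n>\mu$, and $\eps\in(0,1]$, we define
\begin{align*}
|v|_{\mu,n}&:=\sup_\HH y^{n-\mu}|D^nv|,\\
H_\eps(v)&:=\sup_{x\in\HH}y^{2-\eps-\gamma}\,\|(D^{k+2}v)(x+y\,\cdot)\|_{C^\alpha(B_{1/2})}.
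\end{align*}
These quantities may be infinite. For $r\leq1$, let $\sK_r$ be the space of functions in $C^{k,2+\alpha}_s(\bar\HH)$ with compact support in $B_r\cap\bar\HH$.

\begin{lem}[Properties of the weighted norms]\label{lem:norms}
Let $v$ be a function on $\HH$ which has the continuous derivatives occurring below and vanishes for $y\geq1$.
\begin{enumerate}
\item[(a)] Let $j\leq n$. Then $|D^jv|\leq C|v|_{\mu,n}y^{\mu-n}$. Moreover, $|v|_{\mu,j}\leq C|v|_{\mu,n}$ if $j>\mu$, and $|D^jv|\leq C|v|_{\mu,n}$ if $j<\mu$. The quantity $|v|_{\mu,n}$ is nondecreasing in $\mu$. If $Q$ is a differential operator of order at most $l$, whose coefficients have bounded derivatives of all orders, then
$$
|Qv|_{\mu-l,n}\leq C|v|_{\mu,n+l}\quad(n+l>\mu),\qquad |yv|_{\mu+1,n}\leq C|v|_{\mu,n}\quad(n>\mu+1).
$$
\item[(b)] We have $[v]\leq C|v|_{\gamma,1}$, even without the support condition. Also $\|v\|_{j,\alpha}\leq C|v|_{j+\gamma,j+1}$ and
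$$
\|v\|_{k,\alpha}+\|yD^{k+1}v\|_{0,\alpha}\leq C|v|_{\sigma,k+2}.
$$
\item[(c)] We have $|v|_{\sigma+\eps,k+2}\leq H_\eps(v)\leq C|v|_{\sigma+\eps,k+3}$, and $H_1(v)$ is comparable to $\|v\|_{k,2+\alpha}$. On $\sK_1$, the norm $H_\eps(v)$ is comparable to $\|v\|_{k,\alpha}+\|y^{2-\eps}D^{k+2}v\|_{0,\alpha}$.
\item[(d)] If $\mu<\sigma+\eps$, there is $p>0$ such that
$$
|v|_{\mu,k+2}\leq\omega H_\eps(v)+C\omega^{-p}\sup|v|,\quad\forall\,\omega\in(0,1).
$$
\end{enumerate}
\end{lem}

\section{Weighted estimates of derivatives}\label{sec:derivative}
In this section $R\leq1$, and the coefficients of $A$ are smooth on $\bar B_{2R}^+$, with $a\geq\lambda_0$. The constants $C$ depend on $d$, $\lambda_0$, the indices involved, and bounds for finitely many derivatives of the coefficients. Let $\sD_R$ be the space of functions in $C^\infty(\HH)$ which vanish outside $B_R^+$. Nothing is assumed about their behavior as $y\to0$.

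\subsection{Estimates away from the degenerate boundary}

\begin{lem}[Local estimates of higher-order derivatives]\label{lem:interior}
Let $x\in B_R^+$ and $v\in C^\infty(W_x)$, and let $T$ be a polynomial of degree less than $n$. Then
\begin{equation}\label{eq:whitney}
|D^nv(x)|\leq C\Big(y^{-n}\sup_{W_x}|v-T|+y\sup_{W_x}|D^nAv|+y\sum_{j<n}|D^jT(x)|\Big).
\end{equation}
Consequently, for $v\in\sD_R$ and $n'\geq n>\mu$,
\begin{equation}\label{eq:raise}
|v|_{\mu,n'}\leq C\left(|v|_{\mu,n}+|Av|_{\mu-1,n'}\right).
\end{equation}
The same holds with any $L_m$ in place of $A$.
\end{lem}

\begin{proof}
Since $|D^nAT|\leq C\sum_j|D^jT(x)|$ on $W_x$, we may assume that $T=0$. We may also assume that $n\geq1$. Put $\tilde v:=v(x+y\,\cdot)$ and $h:=y(Av)(x+y\,\cdot)$. Then $h=\tilde A\tilde v$, where $\tilde A$ is uniformly elliptic on $B_{1/2}$ with uniformly smooth coefficients.

Fix finitely many test functions $\varphi$ on $B_{1/2}$ which separate the polynomials of degree less than $n$. By Taylor's formula, $\|h\|_{C^n}\leq C(\sup|D^nh|+\sum_\varphi|\int h\varphi|)$. Integration by parts gives $|\int h\varphi|\leq C\sup|\tilde v|$. The classical interior estimate now yields \eqref{eq:whitney}.

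For \eqref{eq:raise}, apply \eqref{eq:whitney} at order $n'$, with $T$ the Taylor polynomial of $v$ at $x$ of degree $n-1$ (zero if $n=0$), and use Lemma \ref{lem:norms}(a).
\end{proof}

\subsection{Integration along the vector fields}
Let $\eps\in(0,1]$. We say that a vector field $X$ \emph{gains $\eps$ on $B_R^+$} if, for every $\nu\in\RR$ and every positive integer $n>\nu+1$, there is a constant $K\geq1$ such that
\begin{equation}\label{eq:step}
|v|_{\nu+\eps,n}\leq K\left(|Xv|_{\nu,n}+|Pv|_{\nu-1,n}\right),\quad\forall\,v\in\sD_R.
\end{equation}

\begin{lem}[Gain along $X_m$]\label{lem:flow}
\begin{enumerate}
\item[(a)] If the coefficients are constant and $\rho_m>0$, then $X_m$ gains $1$ on $B_1^+$, with $K\leq C(1+\rho_m^{-1})$.
\item[(b)] If $q_m(0)<\infty$ and there are no trapping points near the origin, then $X_m$ gains $1/q_m(0)$ on $B_R^+$ for all small $R$.
\end{enumerate}
\end{lem}

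\begin{proof}
We omit the index $m$ and write $V:=(v,Dv,\ldots,D^nv)$.

\cas{1}{$d=2$} In part (b), take $R$ so small that $|X|\geq\rho(0)/2$ on $B_R^+$. At a given point, use an orthonormal basis whose first vector is $X/|X|$. The derivatives of $v$ of order $n+1$ which involve the first direction are given by $|X|^{-1}D^nXv$. The one remaining derivative is then determined by $D^{n-1}Pv$. In both steps there are errors which are linear in $V$ and vanish for constant coefficients. Hence
$$
|\partial_yV|\leq C'|V|+C(1+\rho(0)^{-1})\left(|Xv|_{\nu,n}+|Pv|_{\nu-1,n}\right)y^{\nu-n},
$$
where $C'$ does not depend on $\rho$ in part (a). Since $V=0$ at $y=1$, Gronwall's inequality gives \eqref{eq:step} with $\eps=1$.

\cas{2}{$d\geq3$, part (a)} Choose the sign so that $\pm X^d=\rho$. Integrating $XD^nv=D^nXv$ along the ray $x\pm tX$ gives
$$
|D^nv(x)|\leq|Xv|_{\nu,n}\int_0^\infty(y+\rho t)^{\nu-n}\,dt=\frac{|Xv|_{\nu,n}\,y^{\nu+1-n}}{\rho\,(n-\nu-1)}.
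$$

\cas{3}{$d\geq3$, part (b)} Put $l:=q_m(0)$, and extend $X$ smoothly to a full neighborhood of the origin. For $x\in B_R^+$, let $\tilde g(t):=g(\exp(tZ)x')$. If $t_0$ and $R$ are small, then $|\tilde g^{(l-1)}|\geq c_1>0$ on $[-t_0,t_0]$, uniformly in $x$. So $\tilde g$ has finitely many zeros there, all of finite order.

Because there are no trapping points, $\tilde g$ never passes from positive to negative values. Therefore $\tilde g\geq0$ on $[0,t_0]$ or $\tilde g\leq0$ on $[-t_0,0]$. Replacing $X$ by $-X$ turns $\tilde g(t)$ into $-\tilde g(-t)$, so we may assume the first alternative.

The function $G(t):=\int_0^t\tilde g$ is then nondecreasing on $[0,t_0]$. Taking the difference of $\tilde g$ of order $l-1$ with step $h=t/l$, we obtain
$$
c_1h^{l-1}\leq2^{l-1}\sum_{i=0}^{l-1}\tilde g(t'+ih),\quad0\leq t'\leq h.
$$
Integration in $t'$ gives $G(t)\geq c_2t^l$.

Let $x(t)=(x'(t),y(t)):=\exp(tX)x$ and $Y(t):=\max_{[0,t]}|y(\cdot)|$. Gronwall's inequality gives $|x'(t)-\exp(tZ)x'|\leq CtY(t)$. Thus $|\dot y-\tilde g|\leq CY$, and
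$$
|y(t)-y-G(t)|\leq CtY(t).
$$
Choose $t_0$ with $Ct_0\leq1/4$. Since $G$ is nondecreasing, we get first $Y\leq2(y+G)$ and then
\begin{equation}\label{eq:escape}
y(t)\geq\tfrac12(y+G(t))\geq c_3(y+t^l),\quad0\leq t\leq t_0.
\end{equation}
In particular, the curve stays in $\HH$. Decrease $R$ so that $R<c_3t_0^l$. Then $V(x(t_0))=0$.

Commuting $X$ with derivatives and using Lemma \ref{lem:norms}(a), we have
$$
\Big|\frac{d}{dt}V(x(t))\Big|\leq C|V(x(t))|+C|Xv|_{\nu,n}\,y(t)^{\nu-n}.
$$
By \eqref{eq:escape} and Gronwall's inequality, $|V(x)|$ is at most a constant times
$$
|Xv|_{\nu,n}\int_0^\infty(y+t^l)^{\nu-n}\,dt=C|Xv|_{\nu,n}\,y^{\nu+1/l-n}.
$$
This proves \eqref{eq:step} with $\eps=1/l$.
\end{proof}

\subsection{The basic estimate}

\begin{prop}[Weighted estimate for functions smooth in the interior]\label{prop:basic}
Let $\mu_0\leq\mu$ be real numbers, and let $M,n$ be positive integers with $2M>\mu+1$ and $n>\mu+1$. Suppose that $\beta+\mu_0\geq\kappa$ on $B_R^+$, where $\kappa\in(0,1]$. Suppose that $X_m$ gains $\eps_m$ on $B_R^+$ for $0\leq m<M$, with at most one $\eps_m$ less than $1$, and put $\eps:=\min_m\eps_m$. If $u\in\sD_R$ and $|u|_{\mu_0+1,2M}<\infty$, then
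$$
|u|_{\mu+\eps,n}\leq C\kappa^{-1}K_0\cdots K_{M-1}\left(|Lu|_{\mu,n+2M}+|u|_{\mu,n+2M}\right).
$$
Here $K_m$ is the constant in \eqref{eq:step} for $X_m$, at a value of $\nu$ determined by $\mu$, $m$, and the gains.
\end{prop}

\begin{proof}
Let $F$ be the sum in parentheses, which we may assume to be finite. Put $u_m:=P^mu$ and $f_m:=L_mu_m$. The operator $[P,X_m]$ has order at most two. So \eqref{eq:ladder} and induction give $f_m=P^mLu+Q_mu$, where $Q_m$ has order at most $2m$. By Lemma \ref{lem:norms}(a),
\begin{equation}\label{eq:fm}
|f_m|_{\mu-2m,n}\leq CF,\quad0\leq m\leq M.
\end{equation}

\stp{1}{Estimate for $u_M$} For every real $t$,
$$
L_My^t=t\,a^{dd}(\beta+t-1+2M)\,y^{t-1}.
$$
Let $\tau:=\mu+1-2M$ and $\tau':=\mu_0+1-2M-\kappa/2$. Both are negative, and on $B_R^+$,
$$
L_My^\tau\leq-|\tau|\lambda_0\kappa\,y^{\tau-1},\qquad L_My^{\tau'}\leq0.
$$
By \eqref{eq:fm}, $|f_M|\leq CFy^{\tau-1}$. Hence, for a suitable $C$ and every $\omega>0$, the functions
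$$
w_\pm:=\pm u_M-C\kappa^{-1}Fy^\tau-\omega y^{\tau'}
$$
satisfy $L_Mw_\pm\geq0$ on $B_R^+$. They are negative on $\partial B_R\cap\HH$. They are also negative for small $y$, because $u_M=O(y^{\mu_0+1-2M})=o(y^{\tau'})$. The maximum principle on the sets $B_R\cap\{y>h\}$, for small $h>0$, gives $w_\pm\leq0$. Let $\omega\to0$ and apply \eqref{eq:raise} to $L_M$. We obtain
$$
|u_M|_{\mu+1-2M,n}\leq C\kappa^{-1}F.
$$

\stp{2}{Descent from $u_{m+1}$ to $u_m$} Let $\eps':=\min\{1,\eps_{m+1},\ldots,\eps_{M-1}\}$ and $\nu:=\mu+\eps'-2m-1$. Suppose that $|u_{m+1}|_{\nu-1,n}\leq BF$ with $B\geq1$. Step 1 gives this for $m=M-1$. We have
$$
X_mu_m=f_m-yu_{m+1},\qquad Pu_m=u_{m+1}.
$$
Since $\nu\leq\mu-2m$, Lemma \ref{lem:norms}(a) and \eqref{eq:fm} yield $|X_mu_m|_{\nu,n}\leq CBF$. Then \eqref{eq:step} gives $|u_m|_{\nu+\eps_m,n}\leq CK_mBF$. One of $\eps'$ and $\eps_m$ equals $1$, so
$$
\nu+\eps_m=\mu+\min\{\eps',\eps_m\}-2m.
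$$
This is the hypothesis for the next step. At $m=0$ it is the conclusion.
\end{proof}

\section{A priori Schauder estimates and regularity}\label{sec:schauder}

\subsection{Operators with smooth coefficients}
We keep the conventions of Section \ref{sec:derivative} in this subsection. Proposition \ref{prop:basic} uses many interior derivatives of $Lu$, and the next lemma supplies them.

\begin{lem}[Removal of the rough part of a solution]\label{lem:split}
Every $u\in\sK_{R/2}$ can be written as $u=v+w$, where $w\in\sD_R$ and
$$
H_1(v)\leq C\|Lu\|_{k,\alpha},\qquad|Lw|_{\sigma,n}\leq C_n\|Lu\|_{k,\alpha},\quad\forall\,n>k.
$$
\end{lem}

\begin{proof}
Let $f:=Lu$ and $F:=\|f\|_{k,\alpha}$. Choose $\varphi\in C_0^\infty(B_{1/4})$ with integral $1$ and vanishing moments of orders $1,\ldots,k$. Put $Jf(x):=\int f(x+yz)\varphi(z)\,dz$. The operator $J$ reproduces polynomials of degree at most $k$. If $T$ is the Taylor polynomial of $f$ at $x$ of degree $k$, then \eqref{eq:s} gives
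$$
\|(f-T)(x+y\,\cdot)\|_{C^{k,\alpha}(B_{3/4})}\leq CFy^\sigma.
$$
Since $Jf-T=J(f-T)$, it follows that
\begin{equation}\label{eq:J}
|Jf|_{\sigma,n}\leq C_nF\quad(n>k),\qquad\|(f-Jf)(x+y\,\cdot)\|_{C^{k,\alpha}(B_{1/4})}\leq CFy^\sigma.
\end{equation}

Take a Whitney partition of unity $\{\psi_i\}$ of $\HH$, subordinate to balls $B_{y_i/16}(x^i)$, where $y_i:=x^i_d$. We require that the balls $B^i:=B_{y_i/4}(x^i)$ have bounded overlap and that $|D^j\psi_i|\leq C_jy_i^{-j}$. Keep only the indices with $\psi_i(f-Jf)\not\equiv0$. As $f-Jf$ vanishes outside $B_{2R/3}$, the corresponding balls $B^i$ lie in $B^+_{8R/9}$. Solve
$$
Lv_i=\psi_i(f-Jf)\quad\hbox{on }B^i,\qquad v_i=0\quad\hbox{on }\partial B^i.
$$
Rescaling and \eqref{eq:J} give $\|v_i(x^i+y_i\,\cdot)\|_{C^{k+2,\alpha}(B_{1/4})}\leq CFy_i^{\sigma+1}$.

Let $\chi_i$ be rescaled copies of one cutoff function, equal to $1$ on $B_{y_i/8}(x^i)$ and supported in $B_{y_i/5}(x^i)$. Put $v:=\sum_i\chi_iv_i$ and $w:=u-v$. Then $H_1(v)\leq CF$ and
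$$
Lw=Jf-\sum_i[L,\chi_i]v_i.
$$
We have $Lv_i=0$ within distance $y_i/20$ of the support of $D\chi_i$. Interior estimates therefore give $|D^n[L,\chi_i]v_i|\leq C_nFy_i^{\sigma-n}$ for all $n$. This proves the bound on $Lw$, and $w\in C^\infty(\HH)$ by interior regularity.
\end{proof}

\begin{prop}[Schauder estimate for compactly supported functions]\label{prop:compact}
Assume the hypotheses on $A$ in Proposition \ref{prop:basic}, with $\mu_0=\mu=\sigma$, $M=k+1$, and $n=k+3$. Then
$$
H_\eps(u)\leq C\kappa^{-1}K_0\cdots K_k\left(\|Lu\|_{k,\alpha}+|u|_{\sigma,k+2}\right),\quad\forall\,u\in\sK_{R/2}.
$$
\end{prop}

\begin{proof}
Write $u=v+w$ as in Lemma \ref{lem:split}. Since $H_1(w)<\infty$, inequality \eqref{eq:raise} shows that $|w|_{\sigma+1,2M}<\infty$. The same inequality gives
$$
|w|_{\sigma,n+2M}\leq C\left(|w|_{\sigma,k+2}+|Lw|_{\sigma,n+2M}\right)\leq C\left(|u|_{\sigma,k+2}+\|Lu\|_{k,\alpha}\right).
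$$
Now apply Proposition \ref{prop:basic} to $w$, and use $H_\eps(u)\leq CH_1(v)+C|w|_{\sigma+\eps,k+3}$.
\end{proof}

\subsection{Localization}
Now let $r\leq1$, and let the coefficients obey \eqref{eq:coeff} on $B_r^+$. We write $L^0$ for $L$ with its coefficients frozen at the origin, and put
$$
E(v):=|v|_{k+1+\gamma/2,\,k+2}.
$$
By Lemma \ref{lem:norms}(a), $E(v)$ controls $|v|_{\sigma,k+2}$, $\|v\|_{C^{k+1}}$, and $\sup|yD^{k+2}v|$ for $v\in\sK_r$.

\begin{lem}[Commutators and frozen coefficients]\label{lem:freeze}
There is $C=C(\alpha,d,k,\Lambda)$ such that, for $v\in\sK_r$ and smooth $\chi$,
\begin{gather}
\|[A,\chi]v\|_{k,\alpha}\leq C\|\chi\|_{C^{k+3}}|v|_{\sigma,k+2},\label{eq:comm}\\
\|Av\|_{C^k}\leq CE(v),\qquad\|Av\|_{k,\alpha}\leq[D^kAv]+CE(v),\label{eq:top}\\
\|Av+L^0v\|_{k,\alpha}\leq Cr^\gamma H_1(v)+CE(v).\label{eq:freeze}
\end{gather}
\end{lem}

\begin{proof}
Call a term \emph{lower-order} if it is a product of a $C^\alpha_s$ function with $yD^{k+1}v$ or with some $D^jv$, $j\leq k$. By Lemma \ref{lem:norms}(b), such terms are bounded in $C^\alpha_s$ by $C|v|_{\sigma,k+2}$. The derivatives of order at most $k$ of
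$$
[A,\chi]v=-2y\langle aD\chi,Dv\rangle-vL\chi
$$
are sums of lower-order terms. So are the derivatives of $Av$ of order less than $k$. This gives \eqref{eq:comm} and \eqref{eq:top}.

Up to lower-order terms, $D^k(Av+L^0v)$ is a sum of products of $a-a(0)$ or $b-b(0)$ with $yD^{k+2}v$ or $D^{k+1}v$. The first factors have supremum at most $Cr^\gamma$ and seminorm at most $\Lambda$. The second factors have supremum at most $CE(v)$ and seminorm at most $CH_1(v)$. This gives \eqref{eq:freeze}.
\end{proof}

The next lemma is Krylov's localization argument \cite[Theorem 8.11.1]{Krylov}, which is also used in \cite{FP}. We include the proof in order to track the constant.

\begin{lem}[Localization]\label{lem:local}
Let $\sigma\leq\mu<\sigma+\eps$, and suppose that
$$
H_\eps(v)\leq K\|Av\|_{k,\alpha}+K'|v|_{\mu,k+2},\quad\forall\,v\in\sK_r.
$$
Then each $u\in C^{k,2+\alpha}_s(\bar B_r^+)$ agrees on $B^+_{r/2}$ with some $\tilde u\in\sK_r$ such that
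$$
H_\eps(\tilde u)\leq CK\|Au\|_{C^{k,\alpha}_s(\bar B_r^+)}+C'\|u\|_{C(\bar B_r^+)}.
$$
Here $C=C(\alpha,d,k,r)$, while $C'$ depends also on $\eps,\mu,K,K',\Lambda$.
\end{lem}

\begin{proof}
Let $F$ and $S$ be the two norms on the right, and put $l:=k+3$. Choose $\chi_j\in C_0^\infty(B_r)$ with $0\leq\chi_j\leq1$ and $\|\chi_j\|_{C^l}\leq C2^{lj}$, such that $\chi_0=1$ on $B_{r/2}$ and $\chi_{j+1}=1$ near the support of $\chi_j$. Put $h_j:=H_\eps(\chi_ju)$, so that $h_j=O(2^{lj})$. By \eqref{eq:comm} and Lemma \ref{lem:norms}(a),(d),
\begin{align*}
h_j&\leq CK2^{lj}F+C'2^{lj}|\chi_{j+1}u|_{\mu,k+2}\\
&\leq CK2^{lj}F+C'2^{lj}\left(\omega h_{j+1}+\omega^{-p}S\right),
\end{align*}
where we may take $C'\geq1$. Let $\vartheta:=2^{-l(p+1)-1}$ and $\omega:=\vartheta2^{-lj}/C'$. Then
$$
h_j\leq\vartheta h_{j+1}+CK2^{lj}F+C''2^{l(p+1)j}S.
$$
Multiply by $\vartheta^j$ and sum over $j\geq0$. All the series converge, and the conclusion follows with $\tilde u=\chi_0u$.
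\end{proof}

\subsection{Proofs of the a priori estimates}

\begin{proof}[Proof of Theorem \ref{thm:gain}, (2) implies (1)]
Let $x^0\in\partial_0\sO$, and translate it to the origin. By Lemma \ref{lem:flow}(b), Proposition \ref{prop:compact} applies for small $R$, with gain $1/q(0)\geq\eps$. Hence
$$
H_\eps(v)\leq C\left(\|Av\|_{k,\alpha}+|v|_{\sigma,k+2}\right),\quad\forall\,v\in\sK_{R/2}.
$$
Lemma \ref{lem:local} with $\mu=\sigma$ and Lemma \ref{lem:norms}(c) give \eqref{eq:gain} on a half-ball around $x^0$. Near points of $\sO$ the estimate is classical. Finitely many of these neighborhoods cover the closure of $\sO'$. Pairs of points which share none of them are a fixed distance apart, so their H\"older quotients are controlled by the supremum norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In this proof, constants $C$ without a prime do not depend on $\delta_0$.

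\stp{1}{Constant coefficients} Suppose that $L$ has constant coefficients and $\delta\geq\delta_0$. Apply Proposition \ref{prop:compact} with $R=1$ and $\kappa=\min\{1,\beta+\sigma\}$. Lemma \ref{lem:flow}(a) gives $K_m\leq C(1+\rho_m^{-1})$. The numbers $-\sigma,0,-2,-4,\ldots$ are at least $\min\{\gamma,1-\gamma\}$ apart, and $\rho_m\geq\lambda_0|\beta+2m|$. So all but at most one of the factors $\kappa^{-1},K_0,\ldots,K_k$ are bounded by $C$. Each is bounded by $C/\delta_0$. Therefore
\begin{equation}\label{eq:const}
H_1(v)\leq C\delta_0^{-1}\left(\|Lv\|_{k,\alpha}+E(v)\right),\quad\forall\,v\in\sK_{1/2}.
\end{equation}

\stp{2}{Variable coefficients on a half-ball} Let $r_0:=\min\{1,d_0^2\}/8$, and suppose that $B^+_{5r_0}\subset\sO$. We claim that
\begin{equation}\label{eq:var}
H_1(u)\leq C\delta_0^{-1}\|Au\|_{k,\alpha}+C'E(u),\quad\forall\,u\in\sK_{r_0}.
\end{equation}
Only points $x\in B^+_{2r_0}$ contribute to the supremum which defines $H_1(u)$.

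Choose $r\leq r_0$ so that $\delta_0^{-1}r^\gamma$ is small. Let $z\in\partial\HH\cap B_{2r_0}$, and let $v\in C^{k,2+\alpha}_s(\bar\HH)$ be supported in $B_r(z)$. Freeze the coefficients at $z$, combine \eqref{eq:const} with \eqref{eq:freeze}, and absorb the term $C\delta_0^{-1}r^\gamma H_1(v)$. This gives
$$
H_1(v)\leq C\delta_0^{-1}\left(\|Av\|_{k,\alpha}+E(v)\right).
$$
If $y\leq r/4$, we take $z=(x',0)$ and $v=\chi u$, where $\chi\in C_0^\infty(B_r(z))$, $0\leq\chi\leq1$, and $\chi=1$ on $B_{r/2}(z)\supset W_x$. By \eqref{eq:comm}, \eqref{eq:top}, and Lemma \ref{lem:norms}(b),
$$
\|Av\|_{k,\alpha}+E(v)\leq[D^kAu]+C'E(u).
$$
So the contribution of $x$ obeys \eqref{eq:var}.

If $y>r/4$, we differentiate the equation $k$ times. This gives $x_dPD^ku=-D^kAu+h$, where $h$ is a sum of products of $C^\alpha_s$ functions with derivatives of $u$ of order at most $k+1$. Rescale $B_{3y/4}(x)$ to $B_{3/4}$. The rescaled matrix $a$ has $C^\alpha$ norm at most $C$. The rescaled right-hand side has $C^\alpha$ norm at most $Cy^\gamma[D^kAu]+C'E(u)$. The classical interior estimate bounds the contribution of $x$ by $C[D^kAu]+C'E(u)$. This proves \eqref{eq:var}.

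Since $r_0$ does not depend on $\delta_0$, Lemma \ref{lem:local} turns \eqref{eq:var} into \eqref{eq:main} with $B^+_{r_0/2}$ in place of $\sO'$.

\stp{3}{Open sets of arbitrary height} Let $x\in\sO'$. If $y\leq r_0/4$, then $B^+_{5r_0}(x',0)\subset\sO$, because $s(x,z)\leq|x-z|^{1/2}$. Step 2 then gives the estimate on $B_{r_0/4}(x)\cap\HH$.

If $y>r_0/4$, put $\ell:=c_1\sqrt y$, with $c_1=c_1(d_0)$ so small that $B_{2\ell}(x)\subset\sO\cap W_x$. On this ball, $x_d$ is comparable to $\ell^2$, and $s(z,z')$ is comparable to $|z-z'|/\ell$. Also $\ell\geq1/C$. After rescaling by $\ell$, the operator $A$ is thus uniformly elliptic with coefficients bounded in $C^\alpha$. The classical estimate gives, on a smaller concentric ball,
$$
\|v\|_{C^\alpha_s}+\ell\|Dv\|_{C^\alpha_s}+\ell^2\|D^2v\|_{C^\alpha_s}\leq C\left(\|Av\|_{C^\alpha_s}+\sup|v|\right).
$$
We apply this to $v=D^ju$ for $j=0,\ldots,k$, on successively smaller balls. For $j\geq1$, the commutator $AD^ju-D^jAu$ is a combination, with $C^\alpha_s$ coefficients, of $x_dD^iu$ for $2\leq i\leq j+1$ and of $D^iu$ for $i\leq j+1$. These were estimated at the previous stages. We obtain \eqref{eq:main} on $B_\ell(x)$.

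In both cases the estimate holds on a set containing $\{z\in\HH:s(x,z)<c_2\}$, where $c_2=c_2(d_0)>0$. H\"older quotients for pairs with $s(x,z)\geq c_2$ are controlled by the supremum norms.
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We have $u\in C^\infty(\sO)$ by interior regularity. The assertion is local and $q$ is upper semicontinuous, so we may assume that $q\leq q^*<\infty$. Say that $u$ has \emph{order $\mu$} if, for each $n>\mu$, the function $y^{n-\mu}D^nu$ is bounded near every point of $\partial_0\sO$. Inequality \eqref{eq:whitney}, with $T$ the Taylor polynomial of degree $\lfloor\theta\rfloor$, shows that $u$ has order $\theta$.

Suppose that $u$ has order $\mu\geq\theta$. Let $\chi$ be a cutoff function with small support around a point of $\partial_0\sO$. We have
$$
L(\chi u)=\chi(cu-Au)+2y\langle aD\chi,Du\rangle+uL\chi,
$$
so $|L(\chi u)|_{\mu,n}+|\chi u|_{\mu,n}<\infty$ for all $n>\mu$. By Lemma \ref{lem:flow}(b), Proposition \ref{prop:basic} applies to $\chi u$ with $\mu_0=\theta-1$. Together with Lemma \ref{lem:norms}(a), it shows that $u$ has order $\mu+1/q^*$. Hence $u$ has arbitrarily large order. By Lemma \ref{lem:norms}(a), all its derivatives are locally bounded on $\underline\sO$.
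\end{proof}

\section{Necessity of the conditions on the drift}\label{sec:necessity}
The coefficients are real, so we may test the estimates on complex-valued functions.

\subsection{Decaying solutions when the coefficients are constant}
Let $L$ have constant coefficients, and let $\Xi\in\CC^d$ satisfy $\langle a\Xi,\Xi\rangle=0$. A direct calculation gives
$$
L\big(e^{i\Xi\cdot x}y^j\big)=e^{i\Xi\cdot x}\Big(i(X_j\cdot\Xi)\,y^j+j\big(b^d+(j-1)a^{dd}\big)y^{j-1}\Big).
$$
Suppose that $X_m\cdot\Xi=0$ and $\langle ae_d,\Xi\rangle\neq0$. Then $X_j\cdot\Xi=2(j-m)\langle ae_d,\Xi\rangle\neq0$ for $j<m$. Solving a triangular system, we find a monic polynomial $p$ of degree $m$, depending smoothly on $(a,b,\Xi)$, such that
\begin{equation}\label{eq:laguerre}
L\big(e^{i\Xi\cdot x}p(y)\big)=0.
\end{equation}

\begin{lem}[Decaying solutions]\label{lem:null}
Let $L$ have constant coefficients, and let $\xi^0\in\RR^{d-1}\setminus\{0\}$.
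\begin{enumerate}
\item[(a)] Suppose that $\beta\leq-\sigma$, or that $X_m^d=0$ and $X_m\cdot(\xi^0,0)=0$ for some $m$. Then there is $\phi\not\equiv0$ such that $L(e^{i\xi^0\cdot x'}\phi(y))=0$ and, for some $c_1>0$,
\begin{equation}\label{eq:phi}
|\phi^{(j)}(y)|\leq C_j(1+y^{\sigma+1-j})e^{-c_1y},\quad\forall\,j\geq0.
\end{equation}
\item[(b)] Suppose that $\beta\leq-\sigma$, or that $X_m=0$ for some $m$. Then there is $U\not\equiv0$ such that $LU=0$ on $\HH$ and
\begin{equation}\label{eq:U}
|D^jU|\leq C_{j,n}(1+y^{\sigma+1-j})(1+|x|)^{-n},\quad\forall\,j,n\geq0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi$ near $\xi^0$, the quadratic $Q(\eta):=\langle a(\xi,\eta),(\xi,\eta)\rangle$ has simple roots $\eta_+$ and $\eta_-=\bar\eta_+$, with $\Imag\eta_+>0$. Under either hypothesis on $X_m$, we use \eqref{eq:laguerre} with $\Xi=(\xi,\eta_+)$, noting that $2\langle ae_d,\Xi\rangle=Q'(\eta_+)\neq0$. This gives $\phi=e^{i\eta_+y}p(y)$ for $\xi=\xi^0$. If $X_m=0$, it gives a smooth family of such functions for $\xi$ near $\xi^0$.

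Now let $\beta\leq-\sigma$. We use Laplace's method. Put
$$
\kappa_\pm:=\frac{b\cdot(\xi,\eta_\pm)}{Q'(\eta_\pm)},\qquad h(\eta):=(\eta-\eta_+)^{\kappa_+-1}(\eta-\eta_-)^{\kappa_--1},
$$
on the upper half-plane cut along $\eta_++i[0,\infty)$. Partial fractions give $(Qh)'=(b\cdot(\xi,\eta))h$ and $\kappa_++\kappa_-=\beta$. Also $\kappa_-=\bar\kappa_+$. Let $\Gamma$ be the boundary of a vertical half-strip whose closure lies in the open upper half-plane and which contains the cut for all $\xi$ near $\xi^0$. Define
$$
\phi(y):=\int_\Gamma e^{iy\eta}h(\eta)\,d\eta.
$$
An integration by parts shows that $L(e^{i\xi\cdot x'}\phi)=0$.

On $\Gamma$, the function $h$ is $O(|\eta|^{\beta-2})$. So are all its $\xi$-derivatives, because $\kappa_++\kappa_-$ does not depend on $\xi$. Since $\beta\leq-\sigma$ and $\sigma$ is not an integer, \eqref{eq:phi} holds for $\phi$ and its $\xi$-derivatives.

Suppose that $\phi\equiv0$. Taking the Laplace transform, we find that the Cauchy integral of $h$ over $\Gamma$ vanishes in the lower half-plane, and hence everywhere outside the closed half-strip. By the jump relation, $h$ extends holomorphically to the half-strip. This is impossible: $\Real\kappa_+=\beta/2<1$, so $h$ is unbounded near $\eta_+$. Part (a) follows.

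For part (b), put $U(x):=\int\psi(\xi)e^{i\xi\cdot x'}\phi(\xi,y)\,d\xi$, where $\psi\not\equiv0$ is smooth and supported near $\xi^0$. Integration by parts in $\xi$ gives \eqref{eq:U}, and $U\not\equiv0$ by Fourier inversion.
\end{proof}

\subsection{The estimate without loss}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $x^0=0$. For $U\in C^{k,2+\alpha}_s(\bar\HH)$ with compact support, put $u_N(x):=N^{-\sigma-1}U(Nx)$. The quantities $H_1(u_N)$, $|u_N|_{\sigma+1,k+2}$, and $[D^kL^0u_N]$ do not depend on $N$, while $E(u_N)\to0$ as $N\to\infty$. By Lemma \ref{lem:freeze}, $\|Au_N\|_{k,\alpha}\leq[D^kL^0U]+o(1)$. Hence
\begin{equation}\label{eq:limit}
|U|_{\sigma+1,k+2}\leq CK[D^kL^0U].
\end{equation}
One fixed choice of $U$ gives $1\leq CK$.

From now on all coefficients are evaluated at the origin. Let $L^*$ be obtained from $L^0$ by replacing $b$ with a vector $b^*$, and suppose that Lemma \ref{lem:null}(a) applies to $L^*$. Put $U_R:=\chi(x/R)e^{i\xi^0\cdot x'}\phi(y)$, where $\chi\in C_0^\infty(\RR^d)$ equals $1$ near the origin. By \eqref{eq:phi} and Lemma \ref{lem:norms}, $U_R\in C^{k,2+\alpha}_s(\bar\HH)$ and $[D^kL^*U_R]=O(1/R)$. So \eqref{eq:limit} and Lemma \ref{lem:norms}(b) give
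$$
|U_R|_{\sigma+1,k+2}\leq CK|b-b^*|\,|U_R|_{\sigma+1,k+2}+O(1/R).
$$
The left-hand side is finite and bounded away from zero as $R\to\infty$. Therefore $1\leq CK|b-b^*|$.

The choice $b^*=b-\max\{\beta+\sigma,0\}\,a^{dd}e_d$ gives $1\leq CK(\beta+\sigma)$. If $d=2$, the choice $b^*=b-X_m$ gives $1\leq CK\rho_m$. If $d\geq3$, the same inequality follows from $b^*=b-X_m^de_d$, since there is then a nonzero $\xi^0$ with $X_m\cdot(\xi^0,0)=0$. Thus $1\leq CK\delta(0)$.
\end{proof}

\subsection{The estimates with loss}

\begin{proof}[Proof of Theorem \ref{thm:gain}, (1) implies (2)]
Suppose that (1) holds and that (2) fails at the origin. By Lemma \ref{lem:norms}(b),(c),
\begin{equation}\label{eq:test}
|u|_{\sigma+\eps,k+2}\leq C\left(|Lu|_{\sigma,k+1}+|u|_{\sigma,k+1}\right)
\end{equation}
for all $u\in C^\infty(\HH)$ which are supported near the origin and have $|u|_{\sigma+1,k+3}<\infty$.

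\cas{1}{$\beta(0)\leq-\sigma$, or $X_m(0)=0$ for some $m$} Let $U$ be given by Lemma \ref{lem:null}(b) for $L^0$. Put $u_N(x):=\chi(x)U(Nx)$, where $\chi$ is a fixed cutoff function equal to $1$ near the origin. Since $D^{k+2}U\not\equiv0$, the left-hand side of \eqref{eq:test} is at least $c_1N^{\sigma+\eps}$ for large $N$.

We have $L^0U=0$, and $a-a(0)$ and $b-b(0)$ are smooth and $O(|x|)$. So \eqref{eq:U} gives
$$
|D^{k+1}Lu_N|+|D^{k+1}u_N|\leq CN^{k+1}(Ny)^{\gamma-1}.
$$
The right-hand side of \eqref{eq:test} is therefore $O(N^\sigma)$, a contradiction.

\cas{2}{The remaining cases} Now $d\geq3$. For some $m$ we have $g_m(0)=0$ and $Z_m(0)\neq0$, and one of the following holds.
\begin{enumerate}
\item[(i)] $q_m(0)\geq l$, where $l:=\lfloor1/\eps\rfloor+1$.
\item[(ii)] $l:=q_m(0)$ is even, and $(Z_m^{l-1}g_m)(0)<0$.
\end{enumerate}
Choose coordinates $x'=(t,z)\in\RR\times\RR^{d-2}$ in which $Z_m=\partial_t$, and leave $y$ unchanged. The operator $L$ keeps its form. The new first-order terms carry a factor $y$, so $X_m$ transforms as a vector field along $\partial\HH$. Inequality \eqref{eq:test} persists, by Lemma \ref{lem:norms}(a).

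Let $a(t)$, $b(t)$, and $g(t)$ be the values of $a$, $b$, and $g_m$ at $(t,0,0)$, and put
$$
L^\flat:=y\tr(a(t)D^2)+b(t)\cdot D.
$$
In both cases $g(t)=O(|t|^{l-1})$. In case (ii), $g(t)=-c_1t^{l-1}(1+O(t))$ with $c_1>0$.

Let $|t|\leq t_0$, with $t_0$ small, and let $\zeta$ be near a fixed unit vector of $\RR^{d-2}$. Consider
$$
\Xi:=(-g(t)\eta,\ \zeta,\ \eta),
$$
so that $X_m(t,0,0)\cdot\Xi=0$. The condition $\langle a(t)\Xi,\Xi\rangle=0$ is a real quadratic equation for $\eta$ without real roots. Let $\eta(t,\zeta)$ be the root with positive imaginary part. We have $\langle a(t)e_d,\Xi\rangle\neq0$ at $t=0$, and hence for $|t|\leq t_0$. Let $p(t,\zeta,\cdot)$ be the polynomial in \eqref{eq:laguerre} for the coefficients $a(t),b(t)$. Put
$$
V(t,\zeta,y):=e^{i\eta(t,\zeta)y}p(t,\zeta,y),\qquad\Phi(t,\zeta):=-\int_0^tg(t')\eta(t',\zeta)\,dt'.
$$
With a smooth function $\psi\not\equiv0$ supported near the chosen unit vector, define
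$$
I_N[V](t,z,y):=\int\psi(\zeta)\,e^{iN(\Phi(t,\zeta)+z\cdot\zeta)}\,V(t,\zeta,Ny)\,d\zeta.
$$

When $L^\flat$ is applied to the integrand, the terms of order $N$ are those in which every $t$-derivative falls on $e^{iN\Phi}$. Since $\partial_t\Phi=-g\eta$, they cancel by \eqref{eq:laguerre}. Thus
\begin{equation}\label{eq:wkb}
L^\flat I_N[V]=I_N[V_1]+N^{-1}I_N[V_2].
\end{equation}
Here $V_1$ and $V_2$, like $V$, are products of $e^{i\eta y}$ with polynomials in $y$ whose coefficients are smooth in $(t,\zeta)$.

Put $t_N:=N^{-1/l}$ in case (i) and $t_N:=t_0$ in case (ii). The function $\Phi$ and all its $\zeta$-derivatives are $O(|t|^l)$. In case (ii) we also have $\Imag\Phi\geq c_2t^l$. In either case, $e^{iN\Phi}$ and its $\zeta$-derivatives are bounded for $|t|\leq t_N$, uniformly in $N$. Integration by parts in $\zeta$ gives
\begin{equation}\label{eq:IN}
|D^jI_N[\tilde V]|\leq C_{j,n}N^j(1+N|z|+Ny)^{-n},\quad|t|\leq t_N,
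\end{equation}
for $\tilde V=V,V_1,V_2$ and all $j,n$. The differences $a-a(t)$ and $b-b(t)$ are smooth and $O(|z|+y)$. So \eqref{eq:wkb} shows that $LI_N[V]$ also obeys the bounds \eqref{eq:IN} near the origin.

Finally, let $\chi\in C_0^\infty(-1,1)$ equal $1$ near $0$, and put
$$
u_N:=\chi(t/t_N)\,\chi(|z|/t_0)\,\chi(y/t_0)\,I_N[V].
$$
Since $t_N^{-1}\leq N$ for large $N$, we obtain
$$
|D^{k+1}Lu_N|+|D^{k+1}u_N|\leq Ct_N^{-1}N^{k+1}(1+Ny)^{-1}.
$$
The right-hand side of \eqref{eq:test} is therefore at most $Ct_N^{-1}N^\sigma$.

At $t=0$ we have $I_N[V]=U(Nz,Ny)$, where $U$ is a nonzero, rapidly decreasing function which does not depend on $N$. So the left-hand side of \eqref{eq:test} is at least $c_3N^{\sigma+\eps}$. Thus $N^\eps\leq Ct_N^{-1}$ for all large $N$. This is false in case (i), because $\eps>1/l$, and in case (ii), because $\eps>0$.
\end{proof}

\appendix
\section{Interpolation inequalities and comparison of weighted norms}\label{sec:appendix}

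\begin{proof}[Proof of Lemma \ref{lem:norms}]
(a) The bounds on $D^jv$ follow by integrating repeatedly in $y$, starting from $y=1$. Monotonicity in $\mu$ is clear, and the last two inequalities follow from the Leibniz rule.

(b) Let $z_d\leq x_d=y$. By \eqref{eq:s}, $s^\alpha(x,z)$ is comparable to $|x-z|^\alpha y^{\gamma-\alpha}$ if $z\in W_x$, and to $|x-z|^\gamma$ otherwise. In the first case, integrate $Dv$ along the segment from $x$ to $z$. In the second, integrate along the polygonal path through $x+|x-z|e_d$ and $z+|x-z|e_d$. This gives $[v]\leq C|v|_{\gamma,1}$. The other two inequalities follow from this one and part (a).

(c) The first chain of inequalities follows from the definitions and part (a). Put
$$
\langle h\rangle:=\sup_{x\in\HH}y^{-\gamma}\|h(x+y\,\cdot)\|_{C^\alpha(B_{1/2})}.
$$
The two cases in (b) show that $[h]\leq C\langle h\rangle$, and that $\langle h\rangle\leq C[h]$ if $h=0$ on $\partial\HH$. Moreover, $H_\eps(v)$ is comparable to $\langle y^{2-\eps}D^{k+2}v\rangle$. The lower derivatives of $v$ are controlled by part (b).

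It remains to check that $yD^{k+2}v$ vanishes on $\partial\HH$ when $\|v\|_{k,2+\alpha}<\infty$. Let $w$ be a derivative of $v$ of order $k+1$, and let $h:=x_d\partial_iw$. Integrating $\partial_iw$ along a segment gives
$$
w(x+ye_i)-w(x)=c_ih(x)+O(y^\gamma),
$$
where $c_i=1$ for $i<d$ and $c_d=\log2$. The left-hand side is $O(y^\gamma)$, and hence so is $h(x)$.

(d) Let $h\in(0,1)$. For $y\leq h$ we have $y^{k+2-\mu}|D^{k+2}v|\leq h^{\sigma+\eps-\mu}H_\eps(v)$. For $h<y\leq1$, Taylor's formula on $B_{hy/2}(x)$ gives
$$
|D^{k+2}v(x)|\leq C\left(h^\alpha y^{\gamma+\eps-2}H_\eps(v)+h^{-2k-4}\sup|v|\right).
$$
Choose $h$ to be a small multiple of a suitable power of $\omega$.
\end{proof}

\end{document}
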